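\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Op}{{\cal O}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\TL}{\hat T_\Lambda}
\newcommand{\lrD}{\overset{\leftrightarrow}{D}}

\begin{document}

\title{How far can one run from the $T$-parameter?\\ Dispersive bounds on the RG shift of the $W$-mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that unitarity and analyticity sharply limit the shift of the $W$-mass induced by renormalisation group (RG) running in universal theories. It has been proposed that the running of two operators probed by diboson data can explain the CDF measurement with a vanishing or negative $T$-parameter at the matching scale. Their coefficients are the hypercharge and isospin radii of the Higgs doublet. Under stated assumptions on high energy behaviour, we bound them in terms of the $W$, $Y$ and $T$ parameters, the Higgs coupling $\kappa_V$ and the same-sign Goldstone cross section, to all orders in the couplings of the new sector. If the same-sign channel has no excess and $T\leq0$ at a matching scale of 800 GeV, the one-loop leading-log shift of the $W$-mass at fixed $\sin^2\theta_{\rm eff}$ is at most 1 MeV. Diboson limits alone allow more than 25 MeV, and CDF requires about 80 MeV. The same inequality bounds the triple gauge coupling $\delta\kappa_\gamma$ more tightly than direct searches.
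\end{abstract}

\section{Introduction}

The two most precise measurements of the $W$-boson mass~\cite{CDF,CMSW},
\begin{equation}
m_W^{\rm CDF}=(80.4335\pm0.0094)~{\rm GeV},\qquad m_W^{\rm CMS}=(80.3602\pm0.0099)~{\rm GeV},
\end{equation}
disagree with each other. The second agrees with the Standard Model (SM), while the first calls for a positive $T$-parameter~\cite{Strumia,deBlas}. Either result must be evolved from the weak scale to the matching scale $\Lambda$ of the SM effective field theory (SMEFT) before it can be compared with a model of heavy new physics.

Gupta~\cite{Gupta} showed that this step can change the interpretation. The operators $\Op_{HB}$ and $\Op_{HW}$ are poorly constrained by triple gauge couplings (TGC), and they mix into $S$ and $T$~\cite{EGGM}. Marginalising over them at $\Lambda\simeq800$ GeV greatly enlarges the allowed region, which then contains solutions to the CDF anomaly with $T(\Lambda)\leq0$. Whether these solutions have UV completions was left open. Later work has included top quark operators and two-loop effects~\cite{Liu,Stefanek,BGT}, but to our knowledge has not addressed this question.

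In this work we derive a necessary condition for such a completion to exist. Our main results are an inequality among dimension 6 coefficients, \eq{main}, and the resulting upper limit on the weak scale $T$-parameter, \eq{Tbound}. The limit needs no diboson or Higgs data. It shows that a universal solution with $T(\Lambda)\leq0$ requires strong scattering in the doubly charged channel $W_L^+W_L^+$.

The reason is simple. A large hypercharge radius of the Higgs requires spin-1 states that couple both to the hypercharge current and to Higgs pairs. The $Y$-parameter limits the first coupling, so the second must be large. These states then reduce the Higgs coupling to gauge bosons, which drives $T$ negative under running. The gain in $T$ is linear in the radius and the loss is quadratic, so the net effect has a maximum.

Our tools are known. Form factor bounds from current correlators go back to Okubo~\cite{Okubo}, and the positivity condition linking an amplitude, a form factor and a spectral density is that of Ref.~\cite{KKP}. The closest work in method is that of Albert, Kosva and Rastelli~\cite{AKR}, who use this system to bound the low energy coefficients of the pion form factor at large $N$. The spectral representation of $W$ and $Y$ is discussed in Ref.~\cite{MRR}. The forward sum rule for Higgs scattering is due to Refs.~\cite{LRV,FRU,GuWang}; see Ref.~\cite{BPS} for recent work on SMEFT sum rules. What is new here, as far as we know, is the inequality tying the TGC to the oblique parameters and $\kappa_V$, and the limit it places on the running.

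\section{Dispersive bounds on RG contributions to the $W$-mass}

We collect the relevant operators and constraints in Sec.~\ref{ops}. We derive the inequality in Sec.~\ref{disp} and evolve it to the weak scale in Sec.~\ref{RGsec}. In Sec.~\ref{models} we test it in explicit models, and in Sec.~\ref{nuniv} we go beyond the universal case.

\subsection{Universal operators and current constraints}
\label{ops}

We use the basis of Ref.~\cite{Gupta} for universal theories~\cite{WZ}, with ${\cal L}=\sum_i c_i\Op_i/\Lambda^2$ and $D_\mu=\partial_\mu-\frac i2 g\sigma^aW^a_\mu-\frac i2 g'B_\mu$ on the Higgs doublet. The operators we need are in Table~\ref{tab:ops}. At the matching scale we define
\begin{equation}
\begin{aligned}
\TL&=\frac{v^2c_T}{\Lambda^2},& x_B&=\frac{m_W^2c_{HB}}{\Lambda^2},& Y&=\frac{m_W^2c_{2B}}{\Lambda^2},\\
\xi&=\frac{v^2(c_H-c_r)}{\Lambda^2},& x_W&=\frac{m_W^2c_{HW}}{\Lambda^2},& W&=\frac{m_W^2c_{2W}}{\Lambda^2},
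\end{aligned}
\end{equation}
where $m_W=gv/2$. With $\hat S=4m_W^2c_{WB}/\Lambda^2$, the TGC and the gauge-Higgs coupling are
\begin{equation}
\delta g_1^Z=-x_W/c_\theta^2,\qquad \delta\kappa_\gamma=\hat S-x_B-x_W,\qquad \delta\kappa_V=-\xi/2 .
\label{TGC}
\end{equation}
Here $s_\theta$, $c_\theta$ and $t_\theta=g'/g$ are the sine, cosine and tangent of the weak angle.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|}\hline
$\Op_H=\frac12(\partial_\mu|H|^2)^2$ & $\Op_{HB}=ig'(D^\mu H)^\dagger(D^\nu H)B_{\mu\nu}$\\
$\Op_r=|H|^2|D_\mu H|^2$ & $\Op_{HW}=ig(D^\mu H)^\dagger\sigma^a(D^\nu H)W^a_{\mu\nu}$\\
$\Op_T=\frac12(H^\dagger\lrD_\mu H)^2$ & $\Op_{2B}=-\frac12(\partial^\mu B_{\mu\nu})^2$\\
$\Op_{WB}=gg'H^\dagger\sigma^aH\,W^a_{\mu\nu}B^{\mu\nu}$ & $\Op_{2W}=-\frac12(D^\mu W^a_{\mu\nu})^2$\\\hline
\end{tabular}
\caption{The operators entering our analysis. The other universal operators may have arbitrary coefficients.}
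\label{tab:ops}
\end{table}

It is useful to have an observable that does not depend on $\hat S$. The definition of $\epsilon_2$~\cite{ABJ} gives $\delta m_W^2/m_W^2+2\,\delta\sin^2\theta_{\rm eff}=c_\theta^2\delta\epsilon_1-\delta\epsilon_2$. In universal theories $\delta\epsilon_1=\hat T-W-t_\theta^2Y$ and $\delta\epsilon_2=-W$~\cite{BPRS}, so that
\begin{equation}
\Delta\equiv\delta m_W+m_W\,\delta\sin^2\theta_{\rm eff}=\frac{m_W}{2}\left[c_\theta^2\,\hat T+s_\theta^2(W-Y)\right]_{\mu=m_W}.
\label{Delta}
\end{equation}
We use the CDF mass, the measurement $\sin^2\theta_{\rm eff}=0.23153(16)$~\cite{LEP}, and the SM predictions $80.3496(57)$ GeV and $0.231558(62)$~\cite{deBlas}. Adding errors in quadrature gives $\Delta=(82\pm18)$ MeV. We will generously count any $\Delta\geq40$ MeV as a solution to the anomaly.

For $W,Y\geq0$, the latest CMS Drell-Yan analysis~\cite{CMSDY} finds a 95\% region within
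\begin{equation}
W<7.8\times10^{-5},\qquad Y<7.6\times10^{-4}.
\label{WY}
\end{equation}
The limit on $Y$ is weaker than the value $10^{-4}$ used in Ref.~\cite{Gupta}. Since \eq{WY} assumes new physics above the measured dilepton masses, we will also give results using only the LEP-era fit, $W=(-0.4\pm0.8)\times10^{-3}$~\cite{BPRS}.

The ATLAS result $\kappa_V=1.002^{+0.027}_{-0.026}$~\cite{ATLAS} gives $-0.11\leq\xi\leq0.10$ at $2\sigma$. The strongest direct limit on $x_B$ that we know of is the one-parameter bound of Ref.~\cite{CMSTGC}, which in our normalisation is $|x_B|\leq0.028$.

All numbers below follow by substituting these limits into our formulae; we perform no fit. We take $g^2=0.426$, $g'^2=0.128$, $y_t^2=0.88$ and a Higgs quartic $\lambda=0.13$.

\subsection{Bounds on the charge radii of the Higgs doublet}
\label{disp}

Let us switch off the SM gauge and Yukawa couplings and treat the gauge fields as sources. We work in the unbroken phase and neglect $m_h^2/\Lambda^2$. Let $J^\mu_G$, with $G=B,W$, be the currents whose generators on $H=(\phi^+,\phi^0)$ are $T_B=\frac12$ and $T_W=\frac12\sigma^3$. In both cases ${\rm Tr}\,T_G^2=\frac12$. We define
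\begin{align}
\langle H_i(p)H_j^\dagger(p'),{\rm out}|J_G^\mu(0)|0\rangle&=(T_G)_{ij}\,(p-p')^\mu F_G(s),\\
i\int d^4x\,e^{iqx}\langle0|{\rm T}J_G^\mu(x)J_G^\nu(0)|0\rangle&=(q^\mu q^\nu-q^2\eta^{\mu\nu})\,\Pi_G(q^2),
\end{align}
and denote the forward $\phi^+\phi^-$ amplitude by $A(s)$. We make three assumptions.
\begin{enumerate}
\item[(i)] The Higgs and the new physics form a unitary, local, Lorentz invariant theory with a global $SU(2)\times U(1)$ symmetry that the SM weakly gauges. Its only state below $\Lambda$ is the doublet.
\item[(ii)] $\Pi_G(s)/s$ and $F_G(s)/s$ vanish as $|s|\to\infty$.
\item[(iii)] The forward sum rule, \eq{sum} below, converges absolutely, and its contribution from infinity obeys $c_\infty\geq0$.
\end{enumerate}
Assumption (ii) is mild, since $\Pi_G$ grows logarithmically for a conserved current and we will see that $|F_G|^2\leq96\pi\,\im\Pi_G$. Assumption (iii) does not follow from general principles, but it covers the usual cases~\cite{LRV,FRU,GuWang}. One has $c_\infty=0$ if the crossing-odd part of $A$ grows more slowly than $s$. The $t$-channel exchange of a gauge boson of mass $M$ and coupling $e_V$ to $\phi^+$ gives $c_\infty=2e_V^2/M^2>0$.

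\paragraph{Low energy expansion.}
Let $j_\mu=iH^\dagger\lrD_\mu H$. Integration by parts gives $\Op_{HB}=\frac{g'}{2}j^\mu\partial^\nu B_{\mu\nu}$, up to terms with two field strengths. For a transverse source $\partial^\nu B_{\mu\nu}\to q^2B_\mu$, so this operator multiplies the minimal coupling $\frac{g'}{2}j^\mu B_\mu$ by $1+c_{HB}q^2/\Lambda^2$. The same holds for $\Op_{HW}$. The only other operator with two Higgs legs and one gauge leg is $|D^2H|^2$, whose vertex vanishes on shell. At tree level in the SMEFT we therefore have
\begin{equation}
F_G'(0)=\frac{x_G}{m_W^2},\quad \Pi_B'(0)=\frac{Y}{g'^2m_W^2},\quad \Pi_W'(0)=\frac{W}{g^2m_W^2},\quad A'(0)=\frac{\xi+3\TL}{v^2}.
\label{slopes}
\end{equation}
The last relation is Eq.~(3.5) of Ref.~\cite{GuWang}, with $\Op_r$ removed by a field redefinition.

For each of these functions $f$, consider the arc $\frac{1}{2\pi i}\oint ds\,f/s^2$ on the circle $|s|=\Lambda^2$~\cite{arcs}. It picks out the slope of the analytic part of $f$ and replaces $s\log(-s/\mu^2)$ by $\log(\Lambda^2/\mu^2)$. The arcs thus give the coefficients in \eq{slopes} at $\mu=\Lambda$, up to loop corrections without a large logarithm. We drop these corrections, as in any leading-log analysis, except for the free Higgs loop $\Pi_G\supset-\log(-s)/96\pi^2$. This replaces $Y$ and $W$ by
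\begin{equation}
\bar Y=Y+\frac{g'^2m_W^2}{96\pi^2\Lambda^2},\qquad \bar W=W+\frac{g^2m_W^2}{96\pi^2\Lambda^2}.
\label{offset}
\end{equation}
The offsets are below $5\times10^{-6}$ for $\Lambda\geq10\,m_W$. The inequalities that follow are exact for the arcs.

Deforming the contours to infinity and using (ii) gives
\begin{align}
x_G&=\frac{m_W^2}{\pi}\int_{\Lambda^2}^\infty\frac{ds}{s^2}\,\im F_G,\label{dx}\\
\bar Y&=\frac{g'^2m_W^2}{\pi}\int_{\Lambda^2}^\infty\frac{ds}{s^2}\,\im\Pi_B,\qquad
\bar W=\frac{g^2m_W^2}{\pi}\int_{\Lambda^2}^\infty\frac{ds}{s^2}\,\im\Pi_W,\label{dY}\\
\xi+3\TL&=\frac{v^2}{\pi}\int_{\Lambda^2}^\infty\frac{ds}{s}\,(\sigma_{+-}-\sigma_{++})+v^2c_\infty,\label{sum}
\end{align}
where $\sigma_{+\pm}$ are the total $\phi^+\phi^\pm$ cross sections.

\paragraph{Unitarity.}
Consider the states of total momentum $q=(\sqrt s,\vec0)$, with inner product $\sum_X(2\pi)^4\delta^4(q-p_X)\langle\cdot|X\rangle\langle X|\cdot\rangle$. The state $|J\rangle=J_G^z(0)|0\rangle$ has squared norm $2s\,\im\Pi_G$. The two-particle wave function $(T_G)_{ij}(p-p')^z$ has squared norm
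\begin{equation}
N^2=\frac{1}{8\pi}\cdot\frac12\cdot\frac s3=\frac{s}{48\pi},
\end{equation}
where the three factors come from phase space, the trace and the angular average. Let $|{\rm in}\rangle$ and $|{\rm out}\rangle$ be the unit-normalised states with this wave function. Then
\begin{equation}
\langle{\rm out}|J\rangle=NF_G,\qquad \langle{\rm in}|J\rangle=NF_G^*,\qquad \langle{\rm out}|{\rm in}\rangle=1+2ia_G .
\end{equation}
The second relation follows from CPT. In the third, $a_B$ and $a_W$ are the $J=1$ partial waves of $HH^\dagger$ scattering in the $SU(2)$ singlet and triplet channels. The Cauchy-Schwarz inequality gives at once $|F_G|^2\leq96\pi\,\im\Pi_G$ and $0\leq\im a_G\leq1$.

The vector $|{\rm out}\rangle-|{\rm in}\rangle$ has squared norm $4\,\im a_G$, and its overlap with $|J\rangle$ is $2iN\,\im F_G$. Hence
\begin{equation}
(\im F_G)^2\leq96\pi\;\im a_G\;\im\Pi_G .
\label{point}
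\end{equation}
This holds with any number of open inelastic channels. We insert it in \eq{dx} and apply the Cauchy-Schwarz inequality to the integral,
\begin{equation}
x_G^2\leq\frac{96\,m_W^4}{\pi}\left(\int_{\Lambda^2}^\infty\frac{ds}{s^2}\,\im a_G\right)\left(\int_{\Lambda^2}^\infty\frac{ds}{s^2}\,\im\Pi_G\right).
\end{equation}
With \eq{dY} and $m_W=gv/2$ this becomes
\begin{equation}
\frac{t_\theta^2x_B^2}{\bar Y}\leq\xi_B,\qquad \frac{x_W^2}{\bar W}\leq\xi_W,\qquad
\xi_G\equiv24v^2\int_{\Lambda^2}^\infty\frac{ds}{s^2}\,\im a_G\leq\frac{24v^2}{\Lambda^2}.
\label{uncond}
\end{equation}
So far we have used only (i) and (ii).

\paragraph{The inequality.}
The state $\phi^+\phi^-$ is an equal mixture of singlet and triplet. Its $J=1$ cross section is therefore $\sigma_{+-}^{J=1}=24\pi(\im a_B+\im a_W)/s$, which contributes exactly $\xi_B+\xi_W$ to \eq{sum}. The rest of the integral is at least $-\xi_{++}$, where
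\begin{equation}
\xi_{++}\equiv\frac{v^2}{\pi}\int_{\Lambda^2}^\infty\frac{ds}{s}\,\max\left(\sigma_{++}-\sigma_{+-}^{J\neq1},\,0\right)
\end{equation}
measures the excess in the doubly charged channel. Using (iii) and \eq{uncond} we obtain
\begin{equation}
\boxed{\;\frac{t_\theta^2\,x_B^2}{\bar Y}+\frac{x_W^2}{\bar W}\;\leq\;R\equiv\xi+3\TL+\xi_{++}\;}
\label{main}
\end{equation}
The quantity $\xi_{++}$ is finite by (iii). At tree level, or at leading order in a large $N$ expansion, it vanishes unless there is a doubly charged resonance. The sum rule alone gives only $R\geq0$, and \eq{dY} alone gives only $\bar W,\bar Y\geq0$. Neither restricts $x_B$ or $x_W$.

By \eq{TGC} and one more use of Cauchy-Schwarz, \eq{main} bounds the TGC,
\begin{equation}
c_\theta^4(\delta g_1^Z)^2\leq\bar WR,\qquad (\delta\kappa_\gamma-\hat S)^2\leq\left(\bar W+\bar Y/t_\theta^2\right)R .
\label{TGCbound}
\end{equation}
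For $\xi_{++}=0$ and $\TL$ at the per-mille level, Higgs data give $R\lesssim0.11$. With \eq{WY} we find $|\delta g_1^Z|\lesssim0.004$ and $|x_B|,\,|\delta\kappa_\gamma-\hat S|\lesssim0.017$. The latter improves on the direct limit of $0.028$, and it would become $0.007$ for $Y\leq10^{-4}$.

\subsection{RG evolution of the bounds to the weak scale}
\label{RGsec}

Let $\ell=\log(\Lambda/m_W)/16\pi^2$. The one-loop anomalous dimensions of Ref.~\cite{EGGM}, given in our basis in Table 2 of Ref.~\cite{Gupta}, yield
\begin{equation}
\hat T(m_W)=(1-\gamma\ell)\TL-\frac32g'^2\ell\,\xi+t_\theta^2\ell\,(\alpha_Bx_B+\alpha_Wx_W)-t_\theta^2\ell\,(\beta_BY+\beta_WW),
\label{rg}
\end{equation}
where
\begin{equation}
\begin{gathered}
\gamma=\tfrac92g^2+12\lambda+12y_t^2,\qquad \alpha_B=9g^2+24\lambda,\qquad \alpha_W=9g^2,\\
\beta_B=12g'^2+\tfrac92g^2+12\lambda,\qquad \beta_W=\tfrac92g^2 .
\end{gathered}
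\end{equation}
We work to the same accuracy as Ref.~\cite{Gupta}. That is, we omit finite weak scale terms, two-loop running and the non-universal operators generated by the running. The scale at which $W$ and $Y$ are evaluated in \eq{rg} is immaterial at this order.

For $\Lambda=10\,m_W$ the two radii contribute $(0.94\,x_B+0.52\,x_W)$ GeV to $\Delta$. A value $x_B\simeq0.04$ thus gives nearly 40 MeV, which is the mechanism of Ref.~\cite{Gupta}. Even the one-parameter limit $|x_B|\leq0.028$ leaves room for 26 MeV.

We now impose \eq{main} as a lower bound on $\xi$ and complete the squares in $x_B$ and $x_W$. For any $a>0$ and any $b_B$, $b_W$,
\begin{equation}
-a\xi+b_Bx_B+b_Wx_W\leq a\,(3\TL+\xi_{++})+\frac{b_B^2\bar Y/t_\theta^2+b_W^2\bar W}{4a}.
\label{square}
\end{equation}
Taking $a=\frac32g'^2\ell$ and $b_G=t_\theta^2\ell\,\alpha_G$ gives
\begin{equation}
\boxed{\;
\begin{aligned}
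\hat T(m_W)\leq{}&\Big[1-\big(\gamma-\tfrac92g'^2\big)\ell\Big]\TL+\tfrac32g'^2\ell\,\xi_{++}\\
&+\frac{\ell}{6g^2}\left(\alpha_B^2\bar Y+t_\theta^2\alpha_W^2\bar W\right)-t_\theta^2\ell\,(\beta_BY+\beta_WW)
\end{aligned}\;}
\label{Tbound}
\end{equation}
The weakly constrained coefficients $x_B$, $x_W$ and $\xi$ have all dropped out. For $\Lambda=10\,m_W$, where the offsets in \eq{offset} are negligible,
\begin{align}
\hat T(m_W)&\leq0.80\,\TL+2.8\times10^{-3}\,\xi_{++}+0.25\,Y+0.017\,W,\label{Tnum}\\
\Delta/{\rm GeV}&\leq25\,\TL+0.087\,\xi_{++}+9.8\,W-1.4\,Y.\label{Dnum}
\end{align}
Since $\bar Y\geq0$, the last term of \eq{Dnum} can be dropped.

\paragraph{No doubly charged excess.}
For $\xi_{++}=0$ and $\TL\leq0$, Eqs.~(\ref{WY}) and (\ref{Dnum}) give
\begin{equation}
\Delta\leq1~{\rm MeV}.
\label{oneMeV}
\end{equation}
A solution to the anomaly needs $\TL\geq1.5\times10^{-3}$ instead. This conclusion does not rest on the LHC limits. The LEP bound $W<1.2\times10^{-3}$ gives $\Delta\leq12$ MeV for $\TL\leq0$, and a solution then needs $\TL\geq1.1\times10^{-3}$. Nor does a longer running help: for $\TL\leq0$, Eqs.~(\ref{WY}) and (\ref{Tbound}) give $\Delta<7$ MeV up to $\Lambda=10$ TeV.

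The bound also applies without the CDF result. A recent global fit finds $T=0.02\pm0.05$ for $U=0$~\cite{Gfitter}. Neglecting $W$, this means $\hat T-t_\theta^2Y\geq-6.2\times10^{-4}$ at $2\sigma$. Then \eq{Tnum} gives $\TL\geq-8\times10^{-4}$, whatever the TGC are.

\paragraph{The doubly charged channel.}
Conversely, by Eqs.~(\ref{WY}) and (\ref{Dnum}), a solution with $\TL\leq0$ at $\Lambda=10\,m_W$ requires
\begin{equation}
\xi_{++}\geq0.45 .
\label{need}
\end{equation}
This includes the route with $\kappa_V>1$ discussed in Refs.~\cite{Cacci,Gupta}. It also shows that the solutions with $\kappa_V\leq1$ and large TGC need the same exotic channel.

Higgs data strengthen \eq{need}. From \eq{main} we have $(\alpha_Bx_B+\alpha_Wx_W)^2\leq(\alpha_B^2\bar Y/t_\theta^2+\alpha_W^2\bar W)R$. With $W$ and $Y$ at their upper limits and $\TL\leq0$, \eq{rg} then gives
\begin{equation}
\Delta\leq\left(-87\,\xi+48\sqrt{\xi+\xi_{++}}-7\right){\rm MeV}.
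\end{equation}
At $\xi_{++}=0.7$ this stays below 40 MeV for all $\xi\geq-0.11$, and it decreases if $W$, $Y$ or $\xi_{++}$ is lowered. Hence $\xi_{++}\gtrsim0.7$.

This requirement can be tested directly. A narrow scalar of mass $M$ and width $\Gamma$ into $W_L^+W_L^+$ contributes at most $32\pi v^2\Gamma/M^3$ to $\xi_{++}$. In the Georgi-Machacek model~\cite{GM} this equals $2s_H^2$, where $s_H^2$ is the triplet fraction of $v^2$. CMS excludes $s_H$ above $0.20$--$0.35$ for masses between 200 GeV and 1.5 TeV~\cite{CMSpp}. One such resonance, decaying only to $W^+W^+$, therefore supplies $\xi_{++}\leq0.25$, which is not enough. Broad or multiple states are not excluded by this argument.

\paragraph{Dropping assumption (iii).}
In this case \eq{uncond} still limits the contribution of the two radii,
\begin{equation}
|\delta\hat T|\leq t_\theta^2\ell\,\frac{\sqrt{24}\,v}{\Lambda}\left(\frac{\alpha_B}{t_\theta}\sqrt{\bar Y}+\alpha_W\sqrt{\bar W}\right).
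\end{equation}
At $\Lambda=10\,m_W$ their contribution to $\Delta$ is at most 34 MeV for $W,Y\leq10^{-4}$, and at most 78 MeV for \eq{WY}. This weaker bound does not exclude the mechanism with present data. It does require $P$-wave Higgs scattering of nearly unitarity strength at the TeV scale.

\subsection{Tree-level models and the sharpness of the bound}
\label{models}

Table~\ref{tab:models} lists six heavy multiplets that couple to Higgs pairs. Its entries follow from the heavy field equations of motion and the identities
\begin{equation}
\begin{gathered}
j_\mu^2=-2\Op_T,\qquad (j^a_\mu)^2=4\Op_r-2\Op_H,\qquad |\tilde H^\dagger D_\mu H|^2=\Op_r-\tfrac12(\Op_H-\Op_T),\\
[D_\mu(H^\dagger\sigma^aH)]^2=2\Op_T+4\Op_r,\qquad |D_\mu(\tilde H^\dagger\sigma^aH)|^2=4\Op_r+2\Op_H-2\Op_T,
\end{gathered}
\end{equation}
where $j_\mu^a=iH^\dagger\sigma^a\lrD_\mu H$ and $\tilde H=i\sigma^2H^*$. For example, the neutral vector singlet gives
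\begin{equation}
\TL=\frac{g_V^2v^2}{4M^2},\qquad x_B=-\frac{g_V\eta\,m_W^2}{M^2},\qquad Y=\frac{\eta^2g'^2m_W^2}{M^2},
\end{equation}
so that $t_\theta^2x_B^2/Y=\TL$.

\begin{table}[t]
\centering
\begin{tabular}{l|l|ccc|cc}
Multiplet & Interaction & $\xi$ & $\TL$ & $\xi_{++}$ & $Q$ & $R$\\\hline
scalar ${\bf1}_0$ & $\kappa\,\Phi|H|^2$ & $1$&$0$&$0$&$0$&$1$\\
scalar ${\bf3}_0$ & $\kappa\,\Phi^aH^\dagger\sigma^aH$ & $-2$&$1$&$0$&$0$&$1$\\
scalar ${\bf3}_1$ & $\kappa\,\Phi^{a\dagger}\tilde H^\dagger\sigma^aH+{\rm h.c.}$ & $-2$&$-2$&$8$&$0$&$0$\\
vector ${\bf1}_0$ & $V^\mu(\frac12g_Vj_\mu+\eta g'\partial^\nu B_{\mu\nu})$ & $0$&$1$&$0$&$1$&$3$\\
vector ${\bf3}_0$ & $V^{a\mu}(\frac12g_Vj^a_\mu+\eta gD^\nu W^a_{\mu\nu})$ & $3$&$0$&$0$&$1$&$3$\\
vector ${\bf1}_1$ & $\frac{1}{\sqrt2}g_VV^{\mu\dagger}\tilde H^\dagger iD_\mu H+{\rm h.c.}$ & $3$&$-1$&$0$&$0$&$0$
\end{tabular}
\caption{Tree-level matching in units of $\kappa^2v^2/M^4$ for scalars and $g_V^2v^2/4M^2$ for vectors. $Q$ and $R$ are the left and right sides of \eq{main}.}
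\label{tab:models}
\end{table}

Every row obeys \eq{main}. The two vectors with zero hypercharge saturate the first two inequalities in \eq{uncond}, and the remaining two units of $R$ come from $c_\infty$. Combining the three vectors gives models with $\TL=\xi_{++}=0$ and $R=3Q$, for arbitrary $x_B$, $x_W$ and positive $W$, $Y$. The coefficient on the left of \eq{main} can therefore be raised by at most a factor of 3. Correspondingly, these models attain one third of the term proportional to $\alpha_G^2$ in \eq{Tbound}. We have not determined the optimal constant within this range.

The anomalous dimensions provide a separate check of our normalisation. Below the new physics threshold, $\im\Pi_B=|F_B|^2/96\pi$ contains the term $2x_Bs/(96\pi m_W^2)$. Differentiating \eq{dY} with respect to its lower limit gives $16\pi^2\,dY/d\log\mu\supset-\frac23g'^2x_B$, in agreement with Ref.~\cite{EGGM}.

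\subsection{Extending the bounds beyond the universal case}
\label{nuniv}

\eq{main} also holds if the new physics couples directly to $t_R$ and to the third generation quark doublet. One includes these fields in the theory of assumption (i) and in its currents. The tree-level slopes in \eq{slopes} are unchanged, and \eq{point} already allows for extra channels. The free quark loops add $6/96\pi$ to each $\im\Pi_G$, which multiplies the offsets in \eq{offset} by 7. The contribution of the bosonic operators to the running is then bounded as before.

The top operators, however, contribute separately. The leading one-loop term to be added to Eqs.~(\ref{rg}) and (\ref{Tbound}) is, in the Warsaw basis~\cite{JMT},
\begin{equation}
\delta\hat T=12y_t^2\,\ell\,v^2\big(C_{Hq}^{(1)}-C_{Hu}\big)_{33}.
\end{equation}
Our argument does not restrict this known contribution~\cite{Liu}. It also does not cover new physics that couples directly to the light fermions.

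\section{Conclusions}

We have shown that the operators $\Op_{HB}$ and $\Op_{HW}$ cannot be varied independently of the other universal operators. Under assumptions (i)--(iii), their coefficients lie inside the ellipse of \eq{main}, whose size is set by $W$, $Y$, $\TL$, $\kappa_V$ and the same-sign cross section. The inequality applies to both weakly and strongly coupled new physics, and its constant is optimal to within a factor of 3.

As a result, the one-loop running can raise the $T$-parameter only by the amount in \eq{Tbound}. Without a doubly charged excess, the solutions of Ref.~\cite{Gupta} with $\TL\leq0$ have no UV completion in this class. With such an excess, they predict a large signal in same-sign $W$ scattering. Independently of the CDF measurement, \eq{TGCbound} turns Drell-Yan and Higgs data into limits on the TGC.

Our numerical limits have one-loop leading-log accuracy. Corrections to the coefficients of $\xi$, $x_B$ and $x_W$ can be included directly through \eq{square}. Operators that first enter at two loops, such as the one modifying the top Yukawa coupling~\cite{BGT}, must be bounded separately, and their effect need not be smaller than \eq{oneMeV}.

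\end{document}
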